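# Chern classes of Gauss–Manin bundles of threefolds and hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esnault asked whether the Chern classes of each Gauss–Manin bundle of a smooth projective family are torsion in the Chow ring of the base. This was known in weight one, for surfaces, and for the alternating sum over all degrees. We prove it in every degree for all families of threefolds that are not of general type, and for all families of hyperkähler manifolds. We also treat varieties with $c_1=0$ having no Calabi–Yau factor of dimension at least five. The results hold for Deligne's canonical extensions as well. The general question remains open, already for threefolds of general type.

## 1. Introduction

### 1.1. Background and motivation

**1.1.1. The vanishing problem.** Let $f:\mathcal X\to B$ be a smooth projective family over a smooth complex variety. The Gauss–Manin bundles $\mathcal H^i=R^if_*\Omega^\bullet_{\mathcal X/B}$ are flat, so their Chern classes are torsion in singular cohomology. Flatness does not imply the same in the Chow ring, as a general line bundle of degree zero on an elliptic curve shows.

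Esnault asked whether the classes $c_k(\mathcal H^i)\in \mathrm{CH}^k(B)$, for $k\ge1$, are nevertheless torsion; see [Esn96] and the introduction of [EV02]. Maillot and Rössler [MR10] conjectured this together with a bound on the order.

**1.1.2. Known cases.** Mumford [Mum83] proved the vanishing for curves, and van der Geer [vdG99] for abelian schemes. Esnault and Viehweg [EV02] treated canonical extensions of all variations of weight one. Iyer and Simpson [IS07] proved that $\sum_i(-1)^i\mathrm{ch}(\mathcal H^i)$ is constant even on a compactification, with no semistability assumption. These results give the case of surfaces.

More generally, they apply when the cohomology outside the middle degree consists of Tate twists of Hodge structures of weight zero or one. This covers complete intersections in projective space and strict Calabi–Yau manifolds of dimension at most four. In dimension at least three, a single holomorphic $2$-form violates this condition.

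### 1.2. Notations and Settings

**1.2.1. Base and fibre.** Varieties are quasi-projective. The base $B$ is smooth and connected, and $f$ has connected fibres. Let $K$ be an algebraic closure of $\mathbb C(B)$ and let $X$ be the geometric generic fibre. Since $K$ is abstractly isomorphic to $\mathbb C$, classification theory applies to $X$. Our hypotheses on $X$ can equally be imposed on a very general fibre.

**1.2.2. Compactifications.** A *good compactification* is a smooth projective compactification whose boundary is a simple normal crossings divisor.

**1.2.3. The vanishing property.** We say that $f$ has the *vanishing property* if the following hold for all $i\ge0$ and $k\ge1$.

1. The class $c_k(\mathcal H^i)$ is torsion in $\mathrm{CH}^k(B)$.
2. If $\mathcal H^i$ has unipotent monodromy around the boundary of a good compactification $\bar B$, then $c_k$ of its canonical extension is torsion in $\mathrm{CH}^k(\bar B)$.

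### 1.3. Main results

**Main Theorem A (Threefolds and uniruled fourfolds).** *The family $f$ has the vanishing property if*

1. *$X$ is a threefold that is not of general type, or*
2. *$X$ is a uniruled fourfold whose maximal rationally connected quotient is not a threefold of general type.*

**Main Theorem B (Varieties with $c_1=0$).** *Suppose that the canonical class of $X$ is numerically trivial, and that the Beauville–Bogomolov decomposition of $X$ has no Calabi–Yau factor of dimension at least five. Then $f$ has the vanishing property. In particular, this holds for every family of hyperkähler manifolds, in any dimension.*

No assumption on the deformation type of the hyperkähler manifolds is needed. We do not settle Esnault's question in general, and we give no bound on the order of torsion. Remark 6.1 identifies what is missing for threefolds of general type.

### 1.4. Idea of the proof

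**1.4.1. The Riemann–Roch approach.** Riemann–Roch for the de Rham complex gives one relation among the $\mathcal H^i$. It determines the middle degree from the others, so for a threefold everything depends on $\mathcal H^2$.

**1.4.2. The approach in this article.** Vanishing for canonical extensions depends only on the geometric generic fibre. We can therefore use fibrations and minimal models of $X$ that do not extend over $B$.

We show that vanishing survives total direct image along any morphism, with coefficients (Theorem 3.1). For a family of stable curves, the error terms are supported on the nodes and the marked points. They are annihilated by the Euler class of the logarithmic cotangent bundle, which is torsion there.

To separate cohomological degrees, we regard Chern characters as invariant polynomials on the monodromy Lie algebra. Relations then pass from one representation to another. Automorphisms of abelian schemes and the Kuga–Satake construction supply enough relations for Main Theorem B. Main Theorem A also uses the Leray spectral sequence of a fibration over a curve.

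**1.4.3. Related ideas in the literature.** Theorem 3.1 is a version of the theorem of Iyer and Simpson [IS07] for non-proper fibres. The use of residues at nodes goes back to [Mum83]. Proposition 4.1 follows the method of Maillot and Rössler [MR02], who combine fixed point formulas with values of Dirichlet $L$-functions; its non-equivariant case is the theorem of [EV02]. Lemma 7.1 is a form of Verbitsky's description of hyperkähler monodromy [Ver13]. We prove these statements in the forms we need.

### 1.5. Organization of the paper

Section 2 sets up the formalism and Section 3 treats direct images. Section 4 handles Hodge structures of weight one and of K3 type. Section 5 gives geometric criteria. Sections 6 and 7 prove the main theorems.

### 1.6. Generative AI usage

This paper was written by an AI system and has not been checked by a human referee.

## 2. Notations and Conventions

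From now on, Chow groups and Grothendieck groups have complex coefficients.

### 2.1. Canonical extensions

Let $U$ be a smooth connected variety. A complex local system $V$ on $U$ is *unipotent at infinity* if its local monodromies around the boundary of a good compactification $\bar U$ are unipotent. It then has a canonical extension $\bar V$: a vector bundle on $\bar U$ with a logarithmic connection whose residues are nilpotent [Del70].

The functor $V\mapsto\bar V$ is exact and compatible with tensor operations. It commutes with pullback along every morphism $\bar U_1\to\bar U$ of good compactifications sending $U_1$ into $U$, because sums of commuting nilpotent residues are nilpotent.

Call $V$ *potentially unipotent* if it becomes unipotent at infinity on a finite étale cover. This class is closed under subquotients, extensions, tensor operations and pullback. Let $\mathrm{Loc}(U)$ be its Grothendieck ring.

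### 2.2. Chow-trivial classes

Given $\alpha\in\mathrm{Loc}(U)$, choose a connected finite étale cover $U'$ on which its constituents are unipotent at infinity, and a good compactification $\bar U'$. We call $\alpha$ *Chow-trivial* if $\mathrm{ch}(\bar\alpha)\in \mathrm{CH}^0(\bar U')$.

**Lemma 2.1.** *This notion does not depend on the choices. Moreover:*

1. *It is preserved by every pullback, and detected by dominant generically finite pullback.*
2. *Chow-trivial classes form a subalgebra, stable under duality and exterior powers of local systems. It contains all local systems with finite monodromy.*

*Proof.* Given $U_1\to U$, take a component of $U_1\times_UU'$ and a good compactification of it mapping to $\bar U'$. The Chern character pulls back along this map. If $U_1\to U$ is dominant and generically finite, pullback on the Chow groups of the compactifications is injective, by the projection formula. This proves (1). It also proves independence, since any two choices are dominated by a third. Part (2) follows from §2.1. ∎

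The Gauss–Manin connection is regular. Hence $f$ has the vanishing property if every $R^if_*\mathbb C$ is Chow-trivial.

### 2.3. Objects over $K$

A *model* is a smooth connected variety $U$, dominant and generically finite over $B$, with an embedding $\mathbb C(U)\subset K$ over $\mathbb C(B)$. A variety $Y$ over $K$ spreads out to a family over a model. We write $H^i(Y)$ and $H^i_c(Y)$ for the resulting local systems. By Lemma 2.1 we may shrink or cover the model whenever convenient, and we do so without comment.

A *Hodge structure over $K$* is a polarizable variation of rational Hodge structure on a model, whose monodromy preserves a lattice. We use three standard facts [Del71, Sch73].

- It is potentially unipotent. Indeed, local monodromies are quasi-unipotent, and they become unipotent once the lattice is trivialized modulo $3$.
- If it has type $(p,p)$, its monodromy is finite.
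- The identity component of the Zariski closure of its monodromy group is semisimple.

We call it *effective* if all its Hodge types $(p,q)$ have $p,q\ge0$.

### 2.4. Invariant polynomials

Fix finitely many Hodge structures over $K$. Choose a model $U$ on which they are unipotent at infinity and the Zariski closure $M$ of their joint monodromy group is connected. Let $\mathfrak m$ be the complex Lie algebra of $M$. Every representation $W$ of $M$ defines a local system that is unipotent at infinity.

**Lemma 2.2.** *There is a unique graded algebra homomorphism*
$$\mathrm{cw}:\mathbb C[\mathfrak m]^M\longrightarrow \mathrm{CH}^*(\bar U)$$
*whose extension to power series sends $\xi\mapsto\operatorname{tr}(e^\xi\mid W)$ to $\mathrm{ch}(\bar W)$ for every $W$.*

*Proof.* The map $W\mapsto\mathrm{ch}(\bar W)$ is a homomorphism from the representation ring of $M$, and it kills a power of the augmentation ideal. Restriction to a maximal torus shows that $W\mapsto\operatorname{tr}(e^\xi\mid W)$ identifies the completion at this ideal with the ring of invariant power series on $\mathfrak m$. The resulting map commutes with the Adams operation $\mathrm{Sym}^2-\Lambda^2$. This operation acts by $2^k$ in degree $k$ on both sides, so the map is graded. ∎

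By uniqueness, $\mathrm{cw}$ is compatible with enlarging the collection and changing the model. A representation $W$ is Chow-trivial exactly when $\mathrm{cw}$ kills $\operatorname{tr}(\xi^k\mid W)$ for all $k\ge1$.

Suppose that a finite group $G$ acts on $W$ and commutes with $M$. Then
$$\operatorname{tr}(e^\xi\mid W^G)=\frac1{|G|}\sum_{g\in G}\operatorname{tr}(ge^\xi\mid W).\tag{2.1}$$
So $W^G$ is Chow-trivial if all eigenspaces of all $g\in G$ are.

## 3. Direct Images

**Theorem 3.1.** *Let $h:Y\to U$ be a morphism of smooth connected varieties. If $V$ is potentially unipotent on $Y$, then the sheaves $R^ih_!V$ are potentially unipotent local systems on a dense open subset of $U$. If $\alpha\in\mathrm{Loc}(Y)$ is Chow-trivial, then so is $h_!\alpha=\sum_i(-1)^iR^ih_!\alpha$ on such a subset.*

### 3.1. Families of curves

**Proposition 3.2.** *Let $\pi:C\to U$ be the complement of an étale relative divisor of degree at least three in a smooth projective family of connected curves. Then the assertions of Theorem 3.1 hold for $\pi_*$ and for $\pi_!$.*

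*Proof.* By Poincaré duality it suffices to treat $\pi_*$.

*Step 1: a stable model.* Choose a finite étale Galois cover $C'\to C$, with group $G$, on which the local systems under consideration are unipotent at infinity. After a generically finite base change and passage to a component, we may assume that $\pi':C'\to U$ has connected fibres and that its punctures are sections.

The moduli stack of stable pointed curves is proper [Knu83]. After a further base change, there are therefore a good compactification $\bar U$ and a stable pointed curve $\bar\pi:\bar C'\to\bar U$ extending $C'$. The action of $G$ extends, permuting the sections, because $\bar U$ is normal and Isom schemes of stable pointed curves are finite.

Let $\Sigma$ be the union of the sections, and let $Z'$ be the reduced union of $\Sigma$ and the locus of nodes. Put
$$\omega=\omega_{\bar C'/\bar U}(\Sigma),\qquad \kappa=c_1(\omega).$$
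The square of the residue trivializes $\omega^{\otimes2}$ on $Z'$. Write $G_0$ for the Grothendieck group of coherent sheaves. A vector bundle of nonzero constant rank, such as $\mathcal O\oplus\omega$, acts invertibly on it. Thus
$$(1-\omega)\,G_0(Z')=0,\qquad \kappa\cap \mathrm{CH}_*(Z')=0.\tag{3.1}$$

*Step 2: the logarithmic de Rham complex.* Let $V'$ be the pullback of $V$ to $C'$. The embedding $C'\subset\bar C'$ is toroidal. At a node its equation is $xy=t_1^{a_1}\cdots t_r^{a_r}$, where $t_1\cdots t_r$ defines the boundary of $\bar U$.

Each local fundamental group is abelian, and is generated by boundaries of holomorphic discs meeting $\bar C'\setminus C'$ only at their centres. These discs lift to a good compactification of $C'$ dominating $\bar C'$. Hence the local fundamental groups act unipotently. Deligne's construction then gives a $G$-equivariant vector bundle $\bar V'$ on $\bar C'$, with a logarithmic connection having nilpotent residues [KN99]. Its pullback to that good compactification is the canonical extension.

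The morphism $\bar\pi$ is proper, log smooth and saturated. We use the compatibility of the logarithmic Riemann–Hilbert correspondence with direct images [IKN05, §6]. Here it says that $R^i\pi'_*V'$ is unipotent at infinity, and that its canonical extension is, functorially,
$$R^i\bar\pi_*\bigl[\bar V'\xrightarrow{\ \nabla\ }\bar V'\otimes\omega\bigr].$$
Since $R^i\pi_*V=(R^i\pi'_*V')^G$, potential unipotence follows. We also obtain, in $K_0(\bar U)$,
$$\overline{\pi_*V}=(R\bar\pi_*\bar V')^G-\bigl(R\bar\pi_*(\bar V'\otimes\omega)\bigr)^G.\tag{3.2}$$

*Step 3: the stabilizers.* The group $G$ acts freely outside $Z'$. Indeed, $\bar C'\setminus Z'$ is smooth over $\bar U$, and hence so is the fixed scheme of any $g\in G$ in it. If that scheme is nonempty, it meets $C'$, and so $g=1$.

No element exchanges the two branches at a node that it fixes. Such an element would act on the Milnor fibre of the node, a compact annulus in $C'$, with Lefschetz number $2$. It would then have a fixed point in $C'$.

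Stabilizers therefore preserve residues and act trivially on the fibres of $\omega$. Let $q:\bar C'\to\bar C=\bar C'/G$ be the quotient and $p:\bar C\to\bar U$ the projection. Then $\omega=q^*\omega_0$ equivariantly, for a line bundle $\omega_0$. With $F=(q_*\bar V')^G$, the right side of (3.2) becomes $p_*((1-\omega_0)F)$.

*Step 4: excision.* Outside $Z=q(Z')$, the map $q$ is a $G$-torsor. There $q_*\bar V'=F\otimes q_*\mathcal O$. The class $e=[q_*\mathcal O]$ acts invertibly on $G_0$ and satisfies $e^2=|G|e$, so it acts as $|G|$. By the localization sequence,
$$|G|\,[F]-[q_*\bar V']$$
comes from $G_0(Z)$. The map $G_0(Z')\to G_0(Z)$ is surjective, since $Z'\to Z$ is finite and surjective. Thus (3.1) shows that $1-\omega_0$ kills this difference, and
$$|G|\,\overline{\pi_*V}=\bar\pi_*\bigl((1-\omega)\bar V'\bigr).$$

Now apply Riemann–Roch for singular varieties [Ful98, Theorem 18.3]. On $\bar C'\setminus Z'$, the Todd class $\tau(\mathcal O_{\bar C'})$ agrees with
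$$\frac{-\kappa}{1-e^{\kappa}}\;\bar\pi^*\mathrm{td}(\bar U)\cap[\bar C'].$$
The difference comes from $Z'$, so (3.1) shows that $1-e^\kappa$ kills it. Cancelling $\mathrm{td}(\bar U)$ gives
$$|G|\,\mathrm{ch}(\overline{\pi_*V})=-\bar\pi_*\bigl(\kappa\,\mathrm{ch}(\bar V')\cap[\bar C']\bigr).\tag{3.3}$$

This formula extends linearly to $\alpha$. If $\alpha$ is Chow-trivial, pushing forward from a good compactification of $C'$ gives $\mathrm{ch}(\bar\alpha')\cap[\bar C']=\mathrm{rk}(\alpha)[\bar C']$. The right side of (3.3) then lies in $\mathrm{CH}^0(\bar U)$. ∎

### 3.2. Arbitrary morphisms

*Proof of Theorem 3.1.* We use induction on $\dim Y$, and may assume that $h$ is dominant. A proper closed subset of $Y$ is stratified by smooth connected varieties of smaller dimension, on which $\alpha$ remains Chow-trivial by Lemma 2.1. By the long exact sequence for compact supports, we may therefore replace $Y$ by any dense open subset.

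If $\dim Y=\dim U$, shrink until $h$ is finite étale. On a Galois closure, $h_!V$ is a sum of pullbacks of $V$. Both assertions follow.

Otherwise, choose a subfield of $\mathbb C(Y)$ containing $\mathbb C(U)$, algebraically closed in $\mathbb C(Y)$, and of transcendence degree one less. After shrinking, this gives a factorization $Y\to Y_1\to U$ whose first map is as in Proposition 3.2. That proposition, the induction hypothesis for $Y_1$, and the Leray spectral sequence finish the proof. ∎

**Corollary 3.3.** *Let $g$ be an automorphism of finite order of a variety $Y$ over $K$. For every root of unity $\zeta$, the alternating sum $\sum_i(-1)^iH^i_c(Y)_\zeta$ of the $\zeta$-eigenspaces is Chow-trivial.*

*Proof.* Stratify $Y$ into smooth $g$-stable pieces $S$, on each of which a quotient $G$ of $\langle g\rangle$ acts freely. The $\zeta$-eigenspace of $H_c^*(S)$ is the compactly supported cohomology of $S/G$ with coefficients in a local system of finite monodromy. Spread out and apply Theorem 3.1. ∎

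## 4. Hodge Structures of Weight One and of K3 Type

### 4.1. Weight one

**Proposition 4.1.** *Let $V$ be an effective Hodge structure of weight one over $K$, and let $g$ be an automorphism of finite order. Every eigenspace of $g$ in $V_{\mathbb C}$ is Chow-trivial. In particular, $V_{\mathbb C}$ is Chow-trivial.*

*Proof.* Decomposing $V$, we may assume that the eigenvalues of $g$ are primitive $n$-th roots of unity. If $n=1$, replace $g$ by $-1$, so that $n\ge2$. For $b\in(\mathbb Z/n)^\times$, let $V_b$ be the eigenspace for $e^{2\pi ib/n}$.

A $g$-stable lattice realizes $V$ as $H^1(A)$ for an abelian variety $A$ over $K$, with $g$ induced by an automorphism [Del71, 4.4.3]. Since $H^*(A)=\Lambda^*V$, Corollary 3.3 shows that $\mathrm{cw}$ sends
$$\det(1-g^ae^\xi\mid V_{\mathbb C}),\qquad a\in(\mathbb Z/n)^\times,$$
to its constant term. This term is nonzero, so we may take logarithms.

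Fix $k\ge2$ and set
$$u_b=\mathrm{cw}\bigl(\operatorname{tr}(\xi^k\mid V_b)\bigr),\qquad s(c)=\sum_{m\in\mathbb Z,\ m\equiv c\ (n)}m^{-k}.$$
By the partial fraction expansion of the cotangent, the coefficient of $x^k$ in $\log(1-e^{2\pi ic/n+x})$ is
$$\frac{(-1)^{k-1}}k\Bigl(\frac n{2\pi i}\Bigr)^ks(c).$$
Hence $\sum_bs(ab)u_b=0$ for every $a$. Multiplying by $\chi(a)$, for a Dirichlet character $\chi$ modulo $n$, and summing over $a$ gives
$$\bigl(1+(-1)^k\chi(-1)\bigr)\,L(k,\chi)\sum_b\bar\chi(b)u_b=0.$$

The Euler product shows that $L(k,\chi)\ne0$. So $\sum_b\bar\chi(b)u_b=0$ when $\chi(-1)=(-1)^k$. A $g$-invariant polarization gives $V_{-b}\cong V_b^\vee$, and therefore $u_{-b}=(-1)^ku_b$. The sum thus vanishes for the remaining characters too, and all $u_b$ are zero.

Finally, $\operatorname{tr}(\xi\mid V_b)=0$ because $\mathfrak m$ is semisimple. ∎

**Corollary 4.2.** *If an abelian number field $F$ acts on $V$, then $V\otimes_{F,\sigma}\mathbb C$ is Chow-trivial for every embedding $\sigma$.*

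*Proof.* Embed $F$ in $\mathbb Q(\zeta_n)$. These local systems are the eigenspaces of $\zeta_n$ on the weight one Hodge structure $V\otimes_F\mathbb Q(\zeta_n)$. ∎

### 4.2. K3 type

**Proposition 4.3.** *Let $T$ be a polarized effective Hodge structure of weight two over $K$, with $h^{2,0}\le1$.*

1. *The map $\mathrm{cw}$ kills the pullback to $\mathfrak m$ of every homogeneous invariant polynomial of positive degree on $\mathfrak{so}(T_{\mathbb C})$.*
2. *Every eigenspace of an automorphism $g$ of $T$ of finite order is Chow-trivial.*

*Proof.* If $h^{2,0}=0$, then $\mathfrak m$ acts by zero. Assume that $h^{2,0}=1$.

**Proof of (1).** We use the Kuga–Satake construction in families [Del72]. On a suitable model, the monodromy lifts to $\mathrm{Spin}(T)$. Its left action on the even Clifford algebra $C^+(T)$ then underlies an effective Hodge structure of weight one over $K$, and right multiplications are Hodge endomorphisms.

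If $\dim T$ is odd, $C^+(T)_{\mathbb C}$ is a multiple of the spin representation $S$, which is Chow-trivial by Proposition 4.1. If $\dim T$ is even, the centre of $C^+(T)$ is $\mathbb Q\times\mathbb Q$ or a quadratic field. It splits $C^+(T)_{\mathbb C}$ into multiples of the half-spin representations $S^\pm$. Both are Chow-trivial by Corollary 4.2, and we put $S=S^+\oplus S^-$.

Let $\pm x_j$ be the paired eigenvalues of $\xi$ on $T_{\mathbb C}$. Then
$$\operatorname{tr}(e^\xi\mid S)=\prod_j2\cosh(x_j/2).$$
Every Taylor coefficient of $\log\cosh$ of positive even degree is nonzero. Hence $\mathrm{cw}$ kills $\sum_jx_j^{2k}$ for all $k\ge1$. In even dimension we also have
$$\operatorname{tr}(e^\xi\mid S^+)-\operatorname{tr}(e^\xi\mid S^-)=\pm\prod_j2\sinh(x_j/2).$$
The lowest term is the Pfaffian, which $\mathrm{cw}$ therefore kills. These polynomials generate the invariants of $\mathfrak{so}(T_{\mathbb C})$.

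**Proof of (2).** We may assume that the eigenvalues of $g$ are primitive $n$-th roots of unity. The case $n\le2$ follows from (1).

For $n\ge3$ we use van Geemen's half twist [vG01]. Choose a set $\Phi$ containing one root from each conjugate pair, including the eigenvalue of $g$ on $T^{2,0}$. Lower the Hodge types on $T_\zeta$ by $(1,0)$ if $\zeta\in\Phi$, and by $(0,1)$ otherwise.

This gives an effective Hodge structure of weight one on the same local system, with the same automorphism $g$. It is polarizable, because up to Tate twist it is a summand of the tensor product of $T$ with a constant CM Hodge structure of weight one. Proposition 4.1 applies. ∎

## 5. Geometric Criteria

In this section, $Y$ is a smooth projective connected variety over $K$.

### 5.1. The middle degree and birational changes

**Lemma 5.1.** *Let $g$ be an automorphism of $Y$ of finite order. If its eigenspaces in $H^i(Y)$ are Chow-trivial for $i<\dim Y$, they are so for all $i$. In particular, all $H^i(Y)$ are Chow-trivial when $\dim Y\le2$.*

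*Proof.* Hard Lefschetz for a $g$-invariant ample class treats $i>\dim Y$. Corollary 3.3 then treats the middle degree. For the last assertion use Proposition 4.1. ∎

**Lemma 5.2.** *Let $V\to W$ be a morphism of effective Hodge structures over $K$ of weight $i\le3$, bijective on $(i,0)$-parts. Then $V$ is Chow-trivial if and only if $W$ is.*

*Proof.* The kernel and cokernel are zero, of type $(1,1)$, or Tate twists of effective Hodge structures of weight one. ∎

**Lemma 5.3.** *Let $Y^\circ\subset Y$ be a dense open subset. Then $H^2(Y^\circ)$ is Chow-trivial if and only if $H^2(Y)$ is. In particular, this property is birationally invariant.*

*Proof.* By Lemma 5.2 we may blow up, and assume that $D=Y\setminus Y^\circ$ is a simple normal crossings divisor. Let $D^{(j)}$ be the disjoint union of the $j$-fold intersections of its components.

By [Del71], the graded pieces of the weight filtration on $H^2(Y^\circ)$ are:

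- the quotient of $H^2(Y)$ by the classes of the components of $D$;
- a Hodge substructure of $H^1(D^{(1)})(-1)$;
- a Hodge substructure of $H^0(D^{(2)})(-2)$.

The last two are Chow-trivial, and so is the span of the divisor classes. ∎

### 5.2. Fibrations over a curve

**Proposition 5.4.** *Let $h:Y\to C$ be a surjective morphism with connected fibres onto a smooth projective curve, and let $F$ be a general fibre. If the restriction $H^{2,0}(Y)\to H^{2,0}(F)$ has rank at most one, then $H^2(Y)$ is Chow-trivial.*

*Proof.* Remove at least three points from $C$ to obtain an affine curve $C^\circ$ over which $h$ is smooth. Put $Y^\circ=h^{-1}(C^\circ)$. The Leray spectral sequence gives
$$0\to H^1(C^\circ,R^1h_*\mathbb Q)\to H^2(Y^\circ)\to H^0(C^\circ,R^2h_*\mathbb Q)\to0.$$
By the global invariant cycle theorem [Del71, 4.1.1], the group $H^0(C^\circ,R^ih_*\mathbb Q)$ is the image of $H^i(Y)$ in $H^i(F)$. For $i=2$ it has $h^{2,0}\le1$, so it is Chow-trivial by Proposition 4.3. For $i=1$ it is Chow-trivial by Proposition 4.1.

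Spread $C^\circ$ out to a family $\mathcal C^\circ\to U$. Apply Proposition 4.1 with the total space $\mathcal C^\circ$ in place of $B$. Together with Lemma 2.1, it shows that $R^1h_*\mathbb C$ is Chow-trivial on $\mathcal C^\circ$. By Proposition 3.2, so is
$$H^0(C^\circ,R^1h_*\mathbb C)-H^1(C^\circ,R^1h_*\mathbb C).$$
Both ends of the exact sequence are therefore Chow-trivial. Lemma 5.3 finishes the proof. ∎

## 6. Proof of Main Theorem A

Let $X$ first be a threefold that is not of general type. By Proposition 4.1 and Lemma 5.1, it suffices to treat $H^2(X)$. By Lemma 5.3, we may change the smooth projective birational model. We use the minimal model and abundance theorems for threefolds [Mor88, K+92].

### 6.1. Kodaira dimension $-\infty$

The threefold $X$ is uniruled, so a smooth projective model $S$ of its maximal rationally connected quotient [Kol96, IV.5] has dimension at most two. After blowing up, we have a morphism $X\to S$ with rationally connected general fibre. Pullback along such a morphism is bijective on holomorphic forms. Lemmas 5.1 and 5.2 apply.

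### 6.2. Kodaira dimension zero

If $h^{2,0}(X)\le1$, use Proposition 4.3. Assume that $h^{2,0}(X)\ge2$.

A minimal model $Y$ of $X$ has terminal singularities and torsion canonical class. By Druel's decomposition theorem [Dru18], it has a finite cover $Y'$, étale in codimension one, of one of the following kinds:

- an irreducible Calabi–Yau threefold;
- the product of an elliptic curve and an irreducible symplectic surface;
- an abelian threefold.

The first two may be singular. Their spaces of reflexive $2$-forms have dimensions zero and one. Since $H^{2,0}(X)$ injects into the reflexive $2$-forms on $Y'$, the cover is an abelian threefold. Its Galois closure $A$ over $Y$ is étale over $Y'$ by purity of the branch locus. Hence $A$ is abelian and $Y=A/G$ for a finite group $G$.

Each $g\in G$ acts on $H^1(A)$ with Chow-trivial eigenspaces, by Proposition 4.1. The same holds on $H^2(A)=\Lambda^2H^1(A)$. By (2.1), $H^2(A)^G$ is Chow-trivial.

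We may take $X$ to be a resolution of $Y$. Quotient singularities are rational, so $H^2(A)^G=H^2(Y)\to H^2(X)$ is bijective on $(0,2)$-parts, and hence on $(2,0)$-parts. Lemma 5.2 applies.

### 6.3. Kodaira dimension one

The Iitaka fibration maps $X$ onto a curve. Its general fibre $F$ has Kodaira dimension zero, so $h^{2,0}(F)\le1$. Proposition 5.4 applies.

### 6.4. Kodaira dimension two

The Iitaka fibration is a morphism $h:X\to S$ onto a smooth projective surface, with general fibre of genus one. Let $j\in K(S)$ be its $j$-invariant.

*Case 1: $j\notin K$.* After blowing up, let $S\to C$ be the Stein factorization of $j$, and let $F$ be a general fibre of $X\to C$. By Proposition 5.4, it suffices to show that every holomorphic $2$-form $\eta$ on $X$ vanishes on $F$. This is an algebraic assertion, so we may identify $K$ with $\mathbb C$.

Work over a small open subset of $S$ where $h$ is smooth, and let $w$ be a nowhere vanishing relative $1$-form. Modulo $h^*\Omega^2_S$, we can write $\eta=\beta\wedge w$ with $\beta$ a $1$-form on $S$. Let $p_1,p_2$ be the periods of $w$, and put $\tau=p_2/p_1$.

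The form $\eta$ is closed. Integrating it over the cycles in the fibres shows that $p_1\beta$ and $p_2\beta=\tau p_1\beta$ are closed. Hence $d\tau\wedge\beta=0$. Since $\tau$ is nonconstant, $\beta$ vanishes on a general level curve of $j$. Thus $\eta|_F=0$.

*Case 2: $j\in K$.* Let $E$ be an elliptic curve over $K$ with invariant $j$. Choose a dense open subset $S^\circ\subset S$ over which $h$ is smooth and its Jacobian fibration is $(S'\times E)/G$. Here $S'\to S^\circ$ is a connected étale Galois cover with cyclic group $G\subset\mathrm{Aut}(E,0)$.

The Leray spectral sequence of $X^\circ=h^{-1}(S^\circ)\to S^\circ$ degenerates. The graded pieces of $H^2(X^\circ)$ are therefore
$$H^2(S^\circ),\qquad \bigl(H^1(S')\otimes H^1(E)\bigr)^G,\qquad \mathbb Q(-1).$$
The first is Chow-trivial by Lemmas 5.1 and 5.3. The weight graded pieces of $H^1(S')$ are an effective Hodge structure of weight one and one of type $(1,1)$. By Proposition 4.1, all eigenspaces of $G$ in $H^1(S')$ and in $H^1(E)$ are Chow-trivial. The middle piece is a sum of their tensor products, so it is Chow-trivial too. Lemma 5.3 completes the proof of part (1).

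### 6.5. Uniruled fourfolds

Let $X$ be as in part (2), and let $Z$ be a smooth projective model of its maximal rationally connected quotient. All $H^i(Z)$ are Chow-trivial, by Lemma 5.1 or part (1).

Choose a smooth projective modification $\widetilde X$ of $X$ that maps to $Z$. The maps $H^i(X)\to H^i(\widetilde X)\leftarrow H^i(Z)$ are bijective on $(i,0)$-parts. Lemma 5.2 treats $i\le3$, and Lemma 5.1 treats the other degrees. ∎

**Remark 6.1.** Propositions 4.3 and 5.4 also give the vanishing property for threefolds of general type that have $h^{2,0}\le1$, or that are fibred in surfaces with $p_g\le1$. For an arbitrary threefold, the missing term is the invariant part $H^0(C^\circ,R^2h_*\mathbb Q)$ in the proof of Proposition 5.4. It is a direct summand of the Chow-trivial local system $H^2(F)$, but we do not know that Chow-triviality passes to such summands.

## 7. Proof of Main Theorem B

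### 7.1. Hyperkähler manifolds

Let $Y$ be a projective irreducible holomorphic symplectic manifold over $K$. Let $H$ be the rational cohomology ring of a fibre over a model, and let $q$ be the Beauville–Bogomolov form on $H^2$.

We use the following results of Looijenga–Lunts [LL97] and Verbitsky [Ver96]. The Lie algebra generated by the Lefschetz operators on $H$ and their duals contains a rational subalgebra $\mathfrak g$ such that:

- $\mathfrak g$ acts by derivations of degree zero;
- restriction to $H^2$ identifies $\mathfrak g$ with $\mathfrak{so}(H^2,q)$;
- $\mathfrak g_{\mathbb R}$ contains the operator acting on $H^{a,b}$ by $i(a-b)$.

The algebra $\mathfrak g$ is the derived algebra of the part of degree zero. It is therefore normalized by every graded ring automorphism of $H$.

**Lemma 7.1.** *The monodromy Lie algebra of $H^*(Y)$ is contained in $\mathfrak g_{\mathbb C}$.*

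*Proof.* Let $\mathfrak k$ be the rational Lie algebra of degree zero derivations of $H$ that vanish on $H^2$. It commutes with the Lefschetz operators, hence with their duals and with $\mathfrak g$. It also kills the top cohomology, which is spanned by a power of an ample class. So it preserves the Poincaré pairing, the Lefschetz decomposition and the Hodge decomposition. By the Hodge–Riemann relations, $\mathfrak k_{\mathbb R}$ preserves a positive definite form.

Monodromy preserves the cup product and $q$. Thus the rational Lie algebra $\mathfrak m_{\mathbb Q}$ of $M$ lies in $\mathfrak g\oplus\mathfrak k$. Its image in $\mathfrak k$ is the Lie algebra of an adjoint quotient $M'$ of $M$, defined over $\mathbb Q$, with $M'(\mathbb R)$ compact. The image of the monodromy group in $M'$ lies in an arithmetic subgroup, so it is finite. It is also Zariski dense. Since $M'$ is connected, it is trivial. ∎

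**Proposition 7.2.** *Let $g$ be an automorphism of $Y$ of finite order. Every eigenspace $W$ of $g$ in $H^i(Y)$ is Chow-trivial.*

*Proof.* The centralizer of $g$ in $\mathfrak g_{\mathbb C}$ is
$$\mathfrak l=\mathfrak{so}(H^2_1)\times\mathfrak{so}(H^2_{-1})\times\prod_{\operatorname{Im}\zeta>0}\mathfrak{gl}(H^2_\zeta).$$
It preserves $W$, and it contains $\mathfrak m$ by Lemma 7.1. Hence, for $k\geq 1$, $\operatorname{tr}(\xi^k\mid W)$ is the restriction of a homogeneous invariant polynomial of positive degree on $\mathfrak l$. These invariants are generated by the power traces on the eigenspaces $H^2_\zeta$, together with the Pfaffians of $H^2_{\pm1}$ when their dimensions are positive and even.

Choose a $g$-invariant ample class $\ell$. Its orthogonal complement $P\subset H^2(Y)$ has $h^{2,0}=1$ and is polarized by $q$, up to sign. Proposition 4.3(2), applied to $P$, shows that $\mathrm{cw}$ kills the power traces. Proposition 4.3(1), applied to $H^2_{-1}\subset P$, shows that it kills the Pfaffian of $H^2_{-1}$. The Pfaffian of $H^2_1$ vanishes on $\mathfrak m$, because $\mathfrak m$ annihilates $\ell$. ∎

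### 7.2. Abelian and Calabi–Yau factors

The conclusion of Proposition 7.2 also holds for an abelian variety $A$, by Proposition 4.1 and the identity $H^i(A)=\Lambda^iH^1(A)$.

It holds as well for a strict Calabi–Yau manifold of dimension three or four. There $H^1=0$ and $H^2$ has type $(1,1)$. In dimension four, $H^3(1)$ is effective of weight one. Proposition 4.1 and Lemma 5.1 give the assertion.

### 7.3. Products and quotients

Let $X$ be as in Main Theorem B. By [Bea83a] and [Bea83b, §3], we can write
$$X=\widetilde X/G,\qquad \widetilde X=A\times Y_1\times\dots\times Y_r.$$
Here $A$ is abelian, each $Y_j$ is irreducible holomorphic symplectic or strict Calabi–Yau, and $G$ is finite. Each element of $G$ acts by an automorphism of $A$ and by isomorphisms permuting the $Y_j$. By hypothesis, every factor is covered by §7.1 or §7.2.

Fix $g\in G$. By the Künneth formula, the graded trace
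$$\sum_i(-t)^i\operatorname{tr}\bigl(ge^\xi\mid H^i(\widetilde X)\bigr)$$
is a product over the cycles of $g$ on the factors. Since $\xi$ commutes with $g$, a cycle of length $m$ through a factor $Y$ contributes
$$\sum_i(-t^m)^i\operatorname{tr}\bigl(g^me^{m\xi}\mid H^i(Y)\bigr).$$
The eigenspaces of $g^m$ in $H^i(Y)$ are Chow-trivial and $\mathrm{cw}$ is graded. Hence $\mathrm{cw}$ sends this expression to a polynomial in $t$ with coefficients in $\mathrm{CH}^0$.

Taking the coefficient of $t^i$ in the product and applying (2.1), we find that $H^i(X)=H^i(\widetilde X)^G$ is Chow-trivial for every $i$. This proves Main Theorem B. ∎
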